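\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}

\title{Specific Heat of a $d$-Wave Vortex Lattice: Implications for the
Doppler Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\sqrt{H}\,T$ term in the specific heat of a superconductor with lines
of nodes is used to measure the slope of the gap, with a coefficient taken
from the Doppler approximation. We study this term in the clean
quasiclassical theory without that approximation. For any vortex lattice
with periods $\ell_1$ and $\ell_2$ along the nodes, we prove that the
density of states at every energy is at least the zero-field slope times
$\pi\hbar v_F(\ell_1^{-1}+\ell_2^{-1})/8$. The constant is optimal. For
rectangular London lattices the exact coefficient is finite and strictly
larger than the Doppler value. For rectangular and centered rectangular
lattices, $C/T\sqrt{H}$ approaches its low-temperature limit as
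$1/\ln^2(\sqrt{H}/T)$, with an amplitude which we find in closed form. A
sum rule gives a lower bound, weaker by one logarithm, for lattices of any
orientation.
\end{abstract}

\section{Introduction}
Moler {\em et al.\/}\ \cite{Moler} found that the specific heat of
YBa$_2$Cu$_3$O$_{6.95}$ (YBCO) contains a term $\alpha T^2$ in zero field
and a term $A\sqrt{H}\,T$ in a perpendicular field. The second term matched
Volovik's prediction $N(E_F,H)=\kappa N_n\sqrt{H/H_{c2}}$ \cite{Volovik},
where $N_n$ is the normal-state density of states and $\kappa$ was known
only in order of magnitude. Later experiments have treated $A$ as a
measurement of the gap slope $v_\Delta$ \cite{Wen,Wang}, and for this the
numerical factor is essential.

That factor is usually obtained by giving each quasiparticle the Doppler
shift of the local superflow \cite{Kubert,Vekhter}. However, the
quasiparticles which matter have wavelengths comparable to the vortex
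spacing, so the approximation does not become exact at low field. Kopnin
and Volovik pointed out that it misses numerical factors even for one
vortex \cite{KV}. Mel'nikov instead averaged the flow along the nodal
direction \cite{Melnikov}. He obtained a closed formula for lattices
aligned with the nodes, with a quadratic energy dependence. Numerical
solutions of the Eilenberger equations \cite{Ichioka,Dahm,Nakai} and of the
Bogoliubov--de Gennes equations \cite{FT,Marinelli,Knapp} show departures
from these approximations, including a V-shaped density of states
\cite{Nakai}. We know of no earlier proof of a bound on the quasiclassical
coefficient, or of the way in which the low-temperature limit is reached.

In this paper we show that Mel'nikov's zero-energy formula is a sharp lower
bound, valid for any core structure. For London lattices we prove that the
true coefficient is finite and exceeds this bound, and we obtain the leading
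correction, which is logarithmic rather than quadratic. We also treat
arbitrary lattice orientations and fields parallel to the planes, and
discuss the consequences for measured values of $A$.

\section{Technique}
We set $\hbar=k_B=v_F=1$ and measure energies from $E_F$. The field is
uniform, as is appropriate for $H\gg H_{c1}$, and $n=H/\Phi_0$ is the vortex
density. For a given Fermi momentum, let $x$ run along the velocity and $y$
across it. In the Landau gauge the clean quasiclassical theory is the
spectral problem for the Andreev operator \cite{Andreev}
\begin{equation}
{\cal H}=-i\sigma_3\partial_x-\pi ny+
\Delta\begin{pmatrix}0&\Psi\\ \Psi^*&0\end{pmatrix}.
\label{eq:H}
\end{equation}
Here $\Delta$ is the gap at that momentum, $\Psi(x,y)$ is the order
parameter scaled so that $|\Psi|\le1$, and $y$ labels the trajectory. Let
$\nu(E,\Delta,y)$ be $\pi$ times the number of states per unit length and
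energy, so that $\nu=1$ in the normal state. Its average over $y$ is
$\bar\nu(E,\Delta)$.

In the usual nodal limit, $T\ll T_c$ and $H\ll H_{c2}$ at fixed
$T/\sqrt{H}$ \cite{SimonLee}, the velocity is that of the nearest node and
$\Delta$ varies linearly along the Fermi surface. The four nodes give
\begin{equation}
N(E)=\frac{N'}{4}\sum_{j=1}^4 I_j(E),\qquad
I_j(E)=\frac1\pi\int_{-\infty}^{\infty}\bar\nu(E,\Delta)\,d\Delta ,
\label{eq:N}
\end{equation}
where $N'=2/\pi v_Fv_\Delta$ per unit area of a plane. The quasiparticle
specific heat is
\begin{equation}
C(T,H)=\int_{-\infty}^{\infty}\frac{E^2N(E)\,dE}{4T^2\cosh^2(E/2T)} .
\label{eq:C}
\end{equation}
In zero field $I_j=|E|$, so that $\alpha=9\zeta(3)N'$. Equations
\ref{eq:H}--\ref{eq:C} define the model, and we make no further
approximation.

When ${\cal H}$ has period $\ell$ in $x$, let $D(E,\Delta,y)$ be half the
trace of the transfer matrix over one period. It is real and even in
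$\Delta$. By Floquet theory the bands are given by $D=\cos q\ell$, and
\begin{equation}
\nu=\left|\frac{\partial q}{\partial E}\right|
=\frac{|\partial_ED|}{\ell\sqrt{1-D^2}}\qquad(|D|<1),
\label{eq:floquet}
\end{equation}
with $\nu=0$ in the gaps.

\section{Vortex Lattices}
We call a lattice {\em aligned\/} with a node if it has a period $\ell$
along the nodal velocity. We may then take $\Psi(x+\ell,y)=\Psi(x,y)$, since
a constant phase factor can be absorbed by shifting $y$. The cores may have
any structure.

A {\em London lattice\/} has point cores, $\Psi=e^{i\phi}$, and a periodic,
divergence-free superflow of zero mean. We consider rectangular and centered
rectangular lattices with axes along the nodes. Their rectangular cell has
sides $\ell_1$ and $\ell_2$ and holds $Z=n\ell_1\ell_2=1$ or 2 vortices. The
square and triangular lattices are special cases.

Removing the phase of $\Psi$ gives
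${\cal H}=-i\sigma_3\partial_x+V+\Delta\sigma_1$, where
$V=\frac12\partial_x\phi-\pi ny$ is the local Doppler shift. Take $\ell=1$.
The vortices lie in rows a distance $b=1/n$ apart, each row displaced by
$\tau=0$ or $\frac12$ from the last. The function $V$ is harmonic away from
the vortices and odd about each row. Near a vortex at the origin,
\begin{equation}
V=\frac{y}{2(x^2+y^2)}+V_{\rm reg}\qquad(|x|\le\tfrac12,\ |y|\le\tfrac b2),
\label{eq:near}
\end{equation}
with $V_{\rm reg}$ smooth and odd in $y$. In the strip $0<y<b$, therefore,
\begin{equation}
V=\frac\pi2\sum_{m=-\infty}^\infty e^{2\pi imx}\,
\frac{\sinh2\pi|m|(b-y)-e^{-2\pi im\tau}\sinh2\pi|m|y}{\sinh2\pi|m|b}.
\label{eq:V}
\end{equation}
The $m=0$ term is $V_0=\frac\pi2-\pi y/b$. The boundary values are periodic
delta functions of weight $\pm\frac\pi2$, so $\int_0^1|V|\,dx\le\frac\pi2$.

The Doppler approximation replaces $I_j(0)$ by the spatial average of $|V|$,
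and Mel'nikov's replaces it by the average of $|V_0|$, which is $\pi/4\ell$.
For a rectangular lattice the two agree: $V$ vanishes at $y=b/2$, and is
positive for $0<y<b/2$ by the maximum principle.

\section{Results}
\subsection{Perpendicular Field---Lower Bound}

{\bf Result 1.} {\em For any lattice aligned with node $j$,
\begin{equation}
I_j(E)\ge\frac{\pi}{4\ell}\qquad\mbox{for all }E,
\label{eq:bound}
\end{equation}
and the constant cannot be improved. If the lattice is aligned with both
nodal directions, then at every temperature}
\begin{equation}
\frac CT\ge\gamma_M\equiv\frac{\pi^3N'}{24}
\left(\frac1{\ell_1}+\frac1{\ell_2}\right).
\label{eq:gammaM}
\end{equation}

To prove this, fix $y$ and let ${\cal H}(q,\Delta)={\cal H}+q\sigma_3$ act on
periodic functions. The difference of two such operators is multiplication
by a traceless Hermitian matrix, and $|\Psi|\le1$, so
\begin{equation}
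\|{\cal H}(q,\Delta)-{\cal H}(q',\Delta')\|\le
\sqrt{(q-q')^2+(\Delta-\Delta')^2}.
\label{eq:lip}
\end{equation}
Each band energy thus has a gradient of length at most 1 in the $(q,\Delta)$
plane. On a curve $q(\Delta)$ of constant energy the length of the gradient
is $|\partial E/\partial q|\sqrt{1+(dq/d\Delta)^2}$. Hence
\begin{equation}
\nu\ge\sqrt{1+(dq/d\Delta)^2},
\label{eq:arc}
\end{equation}
and $\int\nu\,d\Delta$ is at least the length of the curve.

Let $\delta\le\pi/2\ell$ be the distance from $E+\pi ny$ to the nearest
multiple of $\pi/\ell$, and suppose $\delta>0$. The spectra of
${\cal H}(0,0)$ and ${\cal H}(\pi/\ell,0)$ are both at least $\delta$ away
from $E$. By Equation~\ref{eq:lip}, the curve avoids the open discs of radius
$\delta$ about $(0,0)$ and $(\pi/\ell,0)$.

Follow the curve upward from $\Delta=0$, where $0<q<\pi/\ell$. If it ends, it
does so on $q=0$ or $q=\pi/\ell$. It has then turned through a right angle
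about the center of one disc, and its length is at least $\pi\delta/2$. If it
instead reaches $\Delta=\pi^2/4\ell$, its length is again at least
$\pi\delta/2$. Including negative $\Delta$ gives
\begin{equation}
\int_{|\Delta|\le\pi^2/4\ell}\nu\,d\Delta\ge\pi\delta .
\label{eq:circle}
\end{equation}
As $y$ varies, $\delta$ is uniformly distributed on $[0,\pi/2\ell]$. This
proves Equation~\ref{eq:bound}, and Equation~\ref{eq:gammaM} follows from
Equation~\ref{eq:C}.

For equality, take $\Psi=e^{2\pi imx/\ell}$, with the integer $m$ chosen at
each $y$ so that $V=\pi m/\ell-\pi ny$ obeys $|V|\le\pi/2\ell$. At $E=0$ we
have $\nu=|V|/\sqrt{V^2-\Delta^2}$ for $|\Delta|<|V|$, which gives
$I_j(0)=\pi/4\ell$. This striped order parameter is Mel'nikov's averaged
model.

\subsection{Perpendicular Field---London Lattices}

{\bf Result 2.} {\em For a London lattice, $\pi/4\ell<I_j(0)<\infty$, and as
$E\to0$
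\begin{equation}
I_j(E)=I_j(0)+\frac{n\ell\,[1+o(1)]}{2\ln^2(1/|E|\ell)} .
\label{eq:cusp}
\end{equation}
With $E_H=\hbar v_F\sqrt n$, the specific heat for $T/E_H\to0$ is
\begin{equation}
\frac CT=\gamma_M\left[R+\frac{2Z}{\pi}\,\frac{1+o(1)}{\ln^2(E_H/T)}\right],
\label{eq:main}
\end{equation}
where $R$ depends only on the shape of the lattice and $1<R<\infty$.}

\medskip
Since $\gamma_M\propto\sqrt H$, the first term is Volovik's law. Its
coefficient is the integral in Equation~\ref{eq:N}, with $\nu$ given by
Equations~\ref{eq:floquet} and \ref{eq:series}. We derive the result in four
steps, with $\ell=1$ and $\Delta\ge0$. Constants may depend on $b$ and $\tau$.

\paragraph{Sum over paths.}
The eigenvalue equation is $\psi'=[i(E-V)\sigma_3+\Delta\sigma_2]\psi$. We
expand the transfer matrix in $\Delta$, which gives the telegraph-process
representation of the Dirac equation \cite{Kac}. Place $2m$ points
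independently and uniformly on a circle of length 1, and let $s(x)=\pm1$
change sign at each point. Define
\[
Y=\int_0^1s(x)\,dx,\qquad U(x,y)=\int_0^1s(x+x')V(x',y)\,dx' .
\]
If $D_m(E,y)$ is the average of $\cos(U-EY)$ over the points, then
\begin{equation}
D=\sum_{m\ge0}D_m\frac{\Delta^{2m}}{(2m)!}
=\cosh\Delta\,\langle\cos(U-EY)\rangle .
\label{eq:series}
\end{equation}
The brackets include an average over $m$ with weights
$\Delta^{2m}/[(2m)!\cosh\Delta]$. By translation invariance, these averages
do not depend on the value of $x$ in $U$. Since $|Y|\le1$, the function $D_m$
and its first two energy derivatives are bounded by 1.

By Equation~\ref{eq:V}, $U$ is harmonic in the strip with boundary values
$\pm\pi/2$. Thus $|U|<\pi/2$ inside, and
\begin{equation}
\partial_y^2\int_0^1\cos U\,dx=-\int_0^1|\nabla U|^2\cos U\,dx\le0 .
\end{equation}
Reflection in the strip gives $D_m(E,b-y)=D_m(-E,y)$. Each $D_m(0,y)$ is
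therefore positive, concave, and nondecreasing for $0<y\le b/2$. In
particular $D_1(0,y)\ge cy$ there, for some $c>0$. Also,
\begin{equation}
\bar\nu(E,\Delta)=\frac1b\int_0^{b/2}
[\nu(E,\Delta,y)+\nu(-E,\Delta,y)]\,dy .
\label{eq:half}
\end{equation}

At $E=0$, $D$ tends to zero as $y\to0$, uniformly for bounded $\Delta$. For
small $y$ the curve used in Result~1 then extends beyond $\Delta=\pi^2/4$,
and Equation~\ref{eq:arc} gives an additional positive contribution. Hence
$I_j(0)>\pi/4$.

\paragraph{Large gaps.}
We next show that, as $\Delta\to\infty$ and $E\to0$ in any manner (including
$E=0$),
\begin{equation}
\bar\nu(E,\Delta)=\frac{\pi\,[1+o(1)]}{2b\Delta^2\mu},\qquad
\mu=\min\left(\Delta,\ \ln\frac{\Delta}{|E|}\right).
\label{eq:tail}
\end{equation}
Fix $s(0)=1$. For $|x|\le\frac12$ the weights above give
\[
\langle s(x)\rangle=\frac{\cosh[\Delta(1-2|x|)]}{\cosh\Delta},\qquad
\langle Y\rangle=\langle Y^2\rangle=\frac{\tanh\Delta}{\Delta}.
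\]
Write $D=\cosh\Delta\,\langle\sin(w+EY)\rangle$, where
\[
w=\frac\pi2-U(0,y)=\frac{\pi y}b+\int_{-1/2}^{1/2}[1-s(x)]\,V\,dx .
\]

Let $X$ be the distance from $x=0$ to the nearest sign change, or $\frac12$
if there is none. Equation~\ref{eq:near} shows that $w=O(y/(X+y))$ and
$w_y\equiv\partial_yw=O(1/(X+y))$. The mean density of sign changes is at
most $\Delta$, so the probability that $X<x$ is at most $2\Delta x$. For
$\Delta\ge1$ and decreasing $f\ge0$ this implies
$\langle f(X)\rangle\le2\Delta\int_0^{1/2\Delta}f\,dx$. With
$t=\Delta y\le\frac12$ and $L=\ln(1/t)$, we obtain
\begin{equation}
\langle w^2\rangle=O(t),\qquad\langle w^2|w_y|\rangle=O(\Delta),\qquad
\langle|w_y|\rangle=O(\Delta L).
\label{eq:moments}
\end{equation}
For $\Delta<1$ the same argument gives $\langle w^2\rangle=O(y)$.

For $|x|<1/2\Delta$ we have
$1-\langle s(x)\rangle=2\Delta|x|\tanh\Delta+O(\Delta^2x^2)$. Larger $|x|$
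contribute $O(\Delta)$ to $\langle w_y\rangle$, so
\[
\langle w_y\rangle=2\Delta\tanh\Delta\int_0^{1/2\Delta}
\frac{x(x^2-y^2)}{(x^2+y^2)^2}\,dx+O(\Delta)
=2\Delta L\tanh\Delta+O(\Delta).
\]
Using $1-\cos(w+EY)\le w^2+E^2Y^2$ and Equation~\ref{eq:moments}, we find
\begin{align}
\partial_yD&=2\Delta L\cosh\Delta\,[1+O(L^{-1}+E^2+e^{-2\Delta})],
\label{eq:Dy}\\
\partial_ED&=\Delta^{-1}\cosh\Delta\,[1+O(\Delta t+E^2+e^{-2\Delta})].
\label{eq:DE}
\end{align}
Integration in $y$ gives
\begin{equation}
D=p_0+2tL\cosh\Delta\,[1+O(L^{-1}+E^2+e^{-2\Delta})],
\label{eq:Dint}
\end{equation}
where $p_0=\cosh\Delta\,\langle\sin EY\rangle
=[1+o(1)](E/\Delta)\cosh\Delta$ is odd in $E$.

Choose a small constant $t_0$ so that the brackets in Equations~\ref{eq:Dy}
and \ref{eq:Dint} exceed $\frac12$ for $t\le t_0$, large $\Delta$, and small
$E$. Since $D(0,\Delta,y)$ is nondecreasing in $y$,
\begin{equation}
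D(0,\Delta,y)\ge\min(t,t_0)\cosh\Delta\qquad(0<y\le b/2).
\label{eq:Dlow}
\end{equation}
A change of energy by $E$ alters $D$ by at most $|E|\cosh\Delta$, so there is
no band for $t\ge t_0$. For $t<t_0$, $D$ increases with $y$, and $|D|<1$
requires $tL=O(e^{-\Delta}+|E|/\Delta)$. Throughout the band, therefore,
$L\to\infty$ and $\Delta t\to0$, and all three brackets tend to 1.

Now change variables in Equation~\ref{eq:half}, using $p=D$ in the first term
and $p=-D$ in the second. The two terms cover the parts of $(-1,1)$ above and
below $p_0$, respectively. Equations~\ref{eq:Dy}--\ref{eq:Dint} give
\[
\bar\nu=\frac{1+o(1)}{2b\Delta^2}\int_{-1}^1\frac{dp}{L\sqrt{1-p^2}},\qquad
L=[1+o(1)]\ln\frac{\cosh\Delta}{|p-p_0|}.
\]
The logarithm equals $\mu+O(1)+\ln[\max(1,|p_0|)/|p-p_0|]$. The last term is
at least $-\ln2$, and it is at most $\ln\mu$ outside an interval of length
$O(1/\mu)$. The integral is thus $[1+o(1)]\pi/\mu$, which proves
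Equation~\ref{eq:tail}.

\paragraph{Smaller gaps.}
Put $\epsilon=|E|$, $\Lambda=\ln(1/\epsilon)$, and $K=\Lambda/10$. We show
that
\begin{equation}
\int_0^K|\bar\nu(E,\Delta)-\bar\nu(0,\Delta)|\,d\Delta=O(\epsilon^{1/20}).
\label{eq:holder}
\end{equation}
For $\Delta\le K$ we have $|\partial_ED|\le\epsilon^{-1/10}$. Both $D$ and
$\partial_ED$ change by at most $\epsilon^{9/10}$ between energies 0 and
$\pm E$. Since $D\ge0$ at zero energy, only the band edge $D=1$ occurs.

Let $\eta=\epsilon^{1/3}$. Where $|D(0,\Delta,y)-1|>\eta$,
Equation~\ref{eq:floquet} shows that $\nu$ changes by
$O(\epsilon^{8/10}\eta^{-3/2})=O(\epsilon^{3/10})$.

In the remaining region we bound $\nu$ separately at each energy
$E'=0,\pm E$. Here $|D-1|\le2\eta$. We must also have $y>\epsilon^{1/2}$,
since otherwise
\[
D(0,\Delta,y)\le\cosh\Delta\,\langle w^2\rangle^{1/2}
=O(\epsilon^{3/20}\sqrt K).
\]
For such $y$, Equation~\ref{eq:series} gives
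$\partial D/\partial(\Delta^2)\ge cy/2-\epsilon^{9/10}\ge cy/4$ for all
$\Delta\le K$.

Let $\Delta_1$ be the largest $\Delta\le K$ with $D\le1$. Then
$1-D\ge cy(\Delta_1^2-\Delta^2)/4$ for $\Delta\le\Delta_1$, and so
\[
\int_{0<1-D\le2\eta}\frac{d\Delta}{\sqrt{1-D^2}}
=O\left(\frac1{\sqrt y}\min\left[1,\frac{\sqrt{\eta/y}}{\Delta_1}\right]\right).
\]
The inequality $D\le\cos(V_0-E')+\cosh\Delta-1$ shows that $\Delta_1$ is at
least a constant times $|V_0-E'|$. Because $V_0$ is linear in $y$,
integration over $\epsilon^{1/2}<y<b/2$ gives $O(\Lambda\sqrt\eta)$. After
multiplication by the bound on $\partial_ED$, this is
$O(\Lambda\epsilon^{1/15})$, which proves Equation~\ref{eq:holder}.

The same estimates show that $\int_0^K\bar\nu(0,\Delta)\,d\Delta$ is finite.
With Equation~\ref{eq:tail}, it follows that $I_j(0)<\infty$.

\paragraph{Integration over gap and energy.}
For $K\le\Delta\le\Lambda^2$ we have $\mu=[1+o(1)]\min(\Delta,\Lambda)$.
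Larger gaps contribute $O(\Lambda^{-3})$. Equations~\ref{eq:tail} and
\ref{eq:holder} therefore give
\[
I_j(E)-I_j(0)=\frac1b\int_\Lambda^\infty
\left(\frac1{\Lambda\Delta^2}-\frac1{\Delta^3}\right)d\Delta+o(\Lambda^{-2})
=\frac{1+o(1)}{2b\Lambda^2},
\]
which is Equation~\ref{eq:cusp}.

To insert this in Equation~\ref{eq:C} we need a rough bound at high energy.
A solution proportional to $(e^{i\chi},e^{-i\chi})$ obeys
$\chi'=E-V-\Delta\cos2\chi$, and $\nu$ is the energy derivative of the mean
of $\chi'$ \cite{JM}. Each change of $\chi$ by $\pi$ includes a quarter turn
in which the $\Delta$ term opposes the motion. The mean of $\chi'$ is thus at
most $2|E|+\pi$ in magnitude. For $W>0$, it follows that
$\int_{-W}^W\nu\,dE\le4W+2\pi$ on every trajectory.

For $|E|\le W$, $D$ differs from its zero-energy value by at most
$W\cosh\Delta\,\langle|Y|\rangle\le W\Delta^{-1/2}\cosh\Delta$. By
Equation~\ref{eq:Dlow}, once $\Delta$ exceeds a constant times $1+W^2$, only
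trajectories with $y=O((1+W)\Delta^{-3/2})$ have states in this range. Hence
$\int_{-W}^WI_j\,dE=O((1+W)^3)$.

Energies $|E|>\sqrt T$ thus make an exponentially small contribution to
Equation~\ref{eq:C}. For the others, dominated convergence allows $\Lambda$
to be replaced by $\ln(1/T)$. Summing over the nodes gives
Equation~\ref{eq:main}.

\subsection{Perpendicular Field---Arbitrary Orientation}
Alignment is not needed for a slightly weaker bound. Here we keep the whole
Fermi surface, taken to be circular with $\Delta=\Delta_0\cos2\theta$. Let
$\Psi$ be smooth and describe a periodic vortex state with any unit cell. Put
$d=n^{-1/2}$. Let $M$ be the largest value of $\int|\partial_y\Psi|\,dx$ over
trajectory segments of length $d$ in any direction. (In our gauge
$\partial_y$ is the covariant derivative.)

\medskip\noindent
{\bf Result 3.} {\em At every energy and field,}
\begin{equation}
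N(E)\ge\frac{2N_n/\pi}{1+(1+M/2\pi)\,\Delta_0d/\hbar v_F}.
\label{eq:general}
\end{equation}

Suppose that the vortices are separated by distances of order $d\gg\xi$, and
that the covariant gradient of $\Psi$ is $O(1/(\xi+\rho))$ at distance $\rho$
from the nearest one. Then $M=O(\ln(d/\xi))$, and $N(E)/N_n$ is at least a
constant times $\sqrt{H/H_{c2}}/\ln(H_{c2}/H)$.

The proof uses the Riccati amplitudes \cite{Schopohl} at energy $E+i\omega$,
$\omega>0$. Write $\psi=(u,v)$. Let $r=v/u$ for the solution which decays as
$x\to+\infty$, and $l=u/v$ for the one which decays as $x\to-\infty$. With
$z=E+i\omega+\pi ny$,
\begin{equation}
r'=i\Delta\Psi^*-2izr+i\Delta\Psi r^2,\qquad
l'=-i\Delta\Psi+2izl-i\Delta\Psi^*l^2 .
\label{eq:riccati}
\end{equation}
The local density of states, broadened by $\omega$, is $G={\rm Re}\,g$, where
$g=(1+lr)/(1-lr)$.

These equations keep $|r|$ and $|l|$ below the root $r_0<1$ of
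$2\omega r_0=|\Delta|(1-r_0^2)$. The derivative $r_y$ is also bounded. Indeed,
\[
(u^2r_y)'=i\Delta(\Psi_y^*u^2+\Psi_yv^2)-2\pi in\,uv,
\]
and the identity $(|u|^2-|v|^2)'=-2\omega(|u|^2+|v|^2)$ gives
$\int_x^\infty(|u|^2+|v|^2)\,dx'\le|u(x)|^2/2\omega$.

The function $Q=l/(1-lr)$ obeys $Q'=2izQ-i\Delta\Psi g$. Combining this with
the $y$ derivative of the equation for $r$, we obtain
\begin{equation}
\pi n(1-g)+\Delta\,\frac{r\Psi_y+l\Psi_y^*}{1-lr}
=\Delta\,\partial_y(\Psi r)-i\,\partial_x(Qr_y).
\label{eq:sumrule}
\end{equation}
The right side averages to zero over the plane. This sum rule is a local form
of the spectral flow carried by the chiral branch of each vortex
\cite{Volovik,KV}.

Define
\[
S=\frac{r(1-|l|^2)+l^*(1-|r|^2)}{|1-lr|^2}.
\]
Its numerator is at most $(|r|+|l|)(1-|lr|)\le1-|lr|^2$ in magnitude, so
$|S|\le G$. The real part of the fraction in Equation~\ref{eq:sumrule} is
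${\rm Re}(S\Psi_y)$. Denoting spatial averages by a bar, we have
\[
\pi n\le\pi n\,\overline G+|\Delta|\,\overline{G|\Psi_y|}.
\]
Equation~\ref{eq:riccati} also gives $G'=2\Delta\,{\rm Im}(\Psi S)$, so that
$|G'|\le2|\Delta|G$. On a segment of length $d$, the maximum of $G$ is
therefore at most $1+2|\Delta|d$ times its mean. It follows that
\[
\frac1{\overline G}\le1+\frac M\pi|\Delta|d\,(1+2|\Delta|d)
\le\left[1+\left(1+\frac M{2\pi}\right)|\Delta|d\right]^2 .
\]
On the Fermi surface, $|\Delta|$ has probability density at least
$2/\pi\Delta_0$ between 0 and $\Delta_0$. Integrating and letting
$\omega\to0$ gives Equation~\ref{eq:general}.

\subsection{Parallel Field}
Let the field lie in the planes at an angle $\varphi$ to a node. We neglect
the Zeeman energy and the quasiparticle velocity along $c$. Take $y$ along
$c$, and $x$ in the planes perpendicular to the field, and suppose that the
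lattice has period $\ell$ in $x$.

For a node at angle $\varphi_j$ to the field, the first two terms of
Equation~\ref{eq:H} are multiplied by $|\sin\varphi_j|$. Rescaling $E$ and
$\Delta$ gives $I_j(E)=|\sin\varphi_j|\,I(\pm E/|\sin\varphi_j|)$, where $I$
refers to motion along $x$. Result~1 then yields
\begin{equation}
\frac CT\ge\frac{\pi^3N'}{24\ell}\,(|\sin\varphi|+|\cos\varphi|).
\end{equation}
Stretching $y$ makes the anisotropic London equation isotropic, so Result~2
applies as well. If the lattice does not change with $\varphi$, both the
limit of $C/T$ and its leading logarithmic correction are proportional to
$|\sin\varphi|+|\cos\varphi|$. The angular law which Moler {\em et al.\/}\
attribute to Volovik \cite{Moler} thus holds in this model without the
Doppler approximation.

\section{Discussion}
\subsection{Comparison with Measured Coefficients}
Experiments are commonly analyzed by writing
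\[
A=\frac{4k_B^2}{3\hbar}\sqrt{\frac\pi{\Phi_0}}\,\frac a{v_\Delta}
\]
per unit area of a plane. The values $a=0.5$ and $a=0.465$ have been used for
square and triangular lattices \cite{Wen,Wang}. Result~1 requires
\begin{equation}
a\ge\frac{\pi^{3/2}}{16\sqrt n}\left(\frac1{\ell_1}+\frac1{\ell_2}\right).
\end{equation}
Table~\ref{table:lattices} shows that these values are too small when a side
of the lattice lies along a node. In that case the inferred $v_\Delta$ must
be raised by more than $39\,\%$ for the square lattice and more than $9\,\%$
for the triangular lattice.

\begin{table}[h]
\caption{Lower Bounds and Logarithmic Amplitudes ($A/\alpha$ in
K/T$^{1/2}$, for $v_F=10^5$ m/s)}
\begin{center}
\begin{tabular}{l|ccc}
Lattice & $a$ & $A/\alpha$ & $2Z/\pi$\\ \hline\hline
Square, sides along nodes & 0.696 & 4.01 & $2/\pi$\\
Triangular, one side along a node & 0.510 & 2.94 & $4/\pi$\\
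Square, diagonals along nodes & 0.492 & 2.83 & $4/\pi$\\
\end{tabular}
\end{center}
\label{table:lattices}
\end{table}

The gap slope can be eliminated by using the zero-field term:
\begin{equation}
\frac{A\sqrt H}{\alpha}\ge\frac{\pi^3}{216\,\zeta(3)}\,
\frac{\hbar v_F}{k_B}\left(\frac1{\ell_1}+\frac1{\ell_2}\right).
\end{equation}
This inequality involves neither $\kappa$ nor $H_{c2}$. For their twinned
crystal, Moler {\em et al.\/}\ report $A=0.91$ mJ/mol\,K$^2$T$^{1/2}$ and
$\alpha=0.11\pm0.02$ mJ/mol\,K$^3$. If the clean model applies, the central
values give $v_F<2.1$, $2.9$, and $3.0\times10^5$ m/s for the three rows of
the table. The value $2.5\times10^5$ m/s used for YBCO in
Ref.~\cite{Knapp} lies at the edge of the error range for the first lattice
and is allowed for the others.

Two numerical observations of Knapp {\em et al.\/}\ \cite{Knapp} fit our
results. Their Doppler integral for the square lattice is about $30\,\%$
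below the single-vortex value $a=1$, as $\pi^{3/2}/8=0.696$ requires. For the
square lattice with diagonals along the nodes, they note that the full
quantum density of states is about $10\,\%$ above that of the averaged model.
This is the direction implied by $R>1$.

\subsection{Interpretation of the Logarithmic Term}
When $\Delta\ell\gg1$, each vortex binds a state of energy
$2\Delta^2y\ln(1/\Delta y)$, as follows from Equation~\ref{eq:Dint}. A
logarithmic slope of this type is known for isolated vortices
\cite{Volovik,KV}. In a lattice, tunneling along a row broadens the level by
an amount of order $\Delta e^{-\Delta\ell}$. The logarithm is cut off by this
width or by $|E|$, whichever is larger. The two cutoffs exchange roles at
$\Delta\ell\approx\ln(1/|E|\ell)$, which produces the cusp in
Equation~\ref{eq:cusp}.

The cusp is sharper than any power of $|E|$. The scaling function of Simon
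and Lee \cite{SimonLee} therefore has no Sommerfeld expansion in the
quasiclassical London model. Averaging the flow along the rows removes these
states and leaves the quadratic dependence of Ref.~\cite{Melnikov}.

\subsection{Range of Validity}
All of our results concern the clean quasiclassical theory. Impurities change
the field dependence \cite{Kubert}, and a finite ratio $v_F/v_\Delta$
introduces band structure at the lowest energies \cite{FT,Marinelli,Knapp}.
Results~1 and 3 allow finite cores, but Result~2 assumes point cores. We
expect cores and quantum effects to round the cusp, and we do not claim that
its asymptotic form can be resolved in YBCO. We have not evaluated the
integral for $R$ numerically. Nor have we shown that the logarithm in
Result~3 can be removed for an unaligned lattice.

\section{Summary}
For any vortex lattice aligned with the nodes, the quasiclassical specific
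heat is at least $\gamma_MT\propto\sqrt H\,T$ at every temperature, with an
optimal constant. For London lattices, Volovik's law is the exact
low-temperature limit and its coefficient strictly exceeds $\gamma_M$. The
Doppler approximation therefore underestimates it for every rectangular
lattice with axes along the nodes.

The leading correction to $C/T$ is $2Z\gamma_M/[\pi\ln^2(E_H/T)]$. It comes
from states bound to rows of vortices, which a flow averaged along the rows
cannot describe. For lattices of any orientation, a sum rule gives the
square-root lower bound to within one logarithm.

\end{document}
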